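# A Polish group that is not the union of a meager set and a Haar null set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an uncountable Polish group in which every comeager set contains a two-sided translate of every compact set. This answers Darji's decomposition question in the negative. We also adapt the lacunary tree construction of Banakh and Jabłońska to groups without an invariant metric. It shows that every non-locally compact closed subgroup of $S_\infty$ has Haar null sets without $G_\delta$ Haar null hulls, and that the countable chain condition for Haar null sets fails in every non-locally compact Polish group.

## 1. Introduction

A subset $A$ of a Polish group $G$ is *Haar null* if there are a Borel set $B\supseteq A$ and a Borel probability measure $\mu$, called a *witness*, such that $\mu(gBh)=0$ for all $g,h\in G$. Allowing $B$ to be universally measurable gives the *generalized Haar null* sets. Both families are $\sigma$-ideals; see [C, EN].

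Call $A$ *thick* (or a compact catcher) if for every compact $K\subseteq G$ there are $g,h\in G$ with $gKh\subseteq A$. A thick set is not generalized Haar null, because every Borel probability measure gives positive mass to some compact set. A group is *TSI* if it has a compatible two-sided invariant metric.

### The decomposition problem

The real line is the union of a meager set and a null set. Darji asked:

> Can every uncountable Polish group be written as the union of a meager set and a Haar null set?

See [EV, Question 5.6], [DEKKV, Question 1.5] and [N, Question 6.5]. The previous results were positive. They cover:

- locally compact groups and TSI groups (see [EV, §5]);
- $S_\infty$ [DM], and further groups treated by Cohen and Kallman [CK];
- closed subgroups of $S_\infty$ with finite algebraic closures in which the elements with infinitely many fixed points are dense [DEKKV, Corollary 5.1].

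Our main result is that the answer is no.

**Theorem 1.** *There is an uncountable Polish group $\mathrm{PL}$, isomorphic to a closed subgroup of $S_\infty$, in which every comeager set is thick. Consequently:*

1. *$\mathrm{PL}$ is not the union of a meager set and a generalized Haar null set.*
2. *Every Haar null subset of $\mathrm{PL}$ is meager.*
3. *$\mathrm{PL}$ has a countable subgroup that is contained in no $G_\delta$ Haar null set.*

Part (3) answers [EV, Question 5.5], which asks whether a countable set can fail to have a $G_\delta$ Haar null hull.

### Hulls

Mycielski [M] asked whether every Haar null set is contained in a $G_\delta$ Haar null set. Fremlin asked whether every generalized Haar null set is Haar null. Elekes and Vidnyánszky [EV] answered both negatively in all non-locally compact TSI groups, and asked about the remaining groups [EV, Question 5.4]. We settle the case of all closed subgroups of $S_\infty$, that is, all automorphism groups of countable structures.

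**Theorem 2.** *Let $G$ be a non-locally compact closed subgroup of $S_\infty$. There is a Borel set $A\subseteq 2^\omega\times G$ whose sections $A_p$ have the following properties.*

1. *If $n\ge1$, $p_1,\dots,p_n$ are distinct and $x_i\in A_{p_i}$, then $x_n^{\pm1}\cdots x_1^{\pm1}\neq1$ for all choices of signs.*
2. *For every $p$ and every compact $K\subseteq G$ there are $g,h\in G$, depending in a Borel way on $(p,K)$, with $gKh\subseteq A_p$.*

**Corollary 3.** *Let $G$ be as in Theorem 2.*

1. *For each $1\le\xi<\omega_1$, some Borel Haar null set is contained in no $\mathbf\Pi^0_\xi$ Haar null set. Hence the Haar null ideal has additivity $\omega_1$.*
2. *Some coanalytic generalized Haar null set is not Haar null.*

We do not decide whether Corollary 3 holds in every non-locally compact Polish group.

### The countable chain condition

Christensen [C] asked whether every disjoint family of measurable sets that are not Haar null must be countable. This is true in locally compact Polish groups. Dougherty [D] found counterexamples, and Solecki [S] proved that it fails in every non-locally compact TSI group. Failure is also known in some individual non-TSI groups, such as $\mathrm{Aut}(\mathbb Q,<)$; see [DEKKV, §3.1]. We remove the TSI hypothesis.

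**Theorem 4.** *Every non-locally compact Polish group contains continuum many pairwise disjoint $G_\delta$ sets, none of which is generalized Haar null.*

### The method

Banakh and Jabłońska [BJ], building on [BGJS, Example 8.1], constructed a Haar null linear subspace of $\mathbb R^\omega$ that has no Haar meager $F_\sigma$ hull. They give the nodes of a tree separate, widely spaced windows in $\mathbb R$. The windows leave room for translates of all compact sets, while the highest window in a linear relation cannot be cancelled. Baire category then excludes a small hull.

Theorem 2 is a noncommutative version of that construction. In Theorem 1 we give separate windows to the pieces of a compact set, and Baire category excludes a small $G_\delta$ hull. Theorem 4 uses the tree with a scale that depends on the node.

We also use Solecki's technique of successive small translations [S] and the diagonalization of [EV]. The group $\mathrm{PL}$ was suggested by Knight's model [Kn], where an automorphism fixing a point fixes everything below it.

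## 2. Proof of Theorem 1

### The group

Let $\mathrm{PL}$ be the group, under composition, of increasing homeomorphisms of $[0,\infty)$ that are piecewise affine, with rational slopes, rational breakpoints, and finitely many breakpoints in each bounded interval. Its elements permute the nonnegative rationals.

For $x\in\mathrm{PL}$ and rational $a>0$, put
$$N(x,a)=\{y\in\mathrm{PL}: y=x\text{ on }[0,a]\},\qquad V_a=N(1,a).$$
The $V_a$ form a chain of subgroups with trivial intersection. Moreover,
$$N(x,a)=xV_a,\qquad xV_ax^{-1}=V_{x(a)}.$$
So the sets $N(x,a)$ are a base for a Hausdorff group topology. This base is countable, because a restriction $x|_{[0,a]}$ is described by finitely many rationals.

A compatible metric is
$$\delta(x,y)=\inf\{2^{-n}: n\in\omega,\ x=y\text{ and }x^{-1}=y^{-1}\text{ on }[0,n]\}.$$
If $(x_j)$ is Cauchy, then both $(x_j)$ and $(x_j^{-1})$ stabilize on each bounded interval. Their limits are mutually inverse and belong to $\mathrm{PL}$. Thus $\delta$ is complete and $\mathrm{PL}$ is Polish.

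The group has no isolated points, so it is uncountable. It has a neighborhood base at $1$ consisting of open subgroups, so it is isomorphic to a closed subgroup of $S_\infty$ [BK, 1.5.1].

### One window

**Lemma 5.** *Let $O\subseteq\mathrm{PL}$ be dense and open. Let $g,x,h\in\mathrm{PL}$, and let $a,b,t$ be positive rationals with*
$$h(a)<t,\qquad b<x(t).$$
*Then there are $g'\in N(g,b)$, $h'\in N(h,a)$ and rationals $a'>a$, $b'>b$ such that*
$$h'(a')<t,\qquad b'<x(t),\qquad N(g',b')\,N(x,t)\,N(h',a')\subseteq O.$$

*Proof.* Choose a window $[c,c']$ with rational endpoints such that
$$\max\{h(a),x^{-1}(b)\}<c<c'<t.$$
Put $\alpha=h^{-1}(c)>a$. As $O$ is dense and open, there are $q\in N(gxh,\alpha)$ and a rational $a'>\alpha$ with $N(q,a')\subseteq O$.

Let $h'\in\mathrm{PL}$ agree with $h$ on $[0,\alpha]$, map $[\alpha,a']$ affinely onto $[c,c']$, and have slope $1$ afterwards. Put
$$g'=q(h')^{-1}x^{-1},\qquad b'=x(c').$$
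Then $h'\in N(h,a)$, $h'(a')=c'<t$ and $b<b'<x(t)$.

On $[0,x(c)]$, the map $(h')^{-1}x^{-1}$ equals $h^{-1}x^{-1}$ and takes values in $[0,\alpha]$, where $q=gxh$. Hence $g'=g$ on $[0,x(c)]\supseteq[0,b]$.

Finally, let $\tilde g\in N(g',b')$, $\tilde x\in N(x,t)$ and $\tilde h\in N(h',a')$. For $r\in[0,a']$ we have $h'(r)\le c'<t$ and $xh'(r)\le b'$. Therefore
$$\tilde g\tilde x\tilde h(r)=g'xh'(r)=q(r).$$
So $\tilde g\tilde x\tilde h\in N(q,a')\subseteq O$. ∎

### Catching a compact set

**Lemma 6.** *If $K\subseteq\mathrm{PL}$ is compact and $O\subseteq\mathrm{PL}$ is dense and open, then $\{(g,h):gKh\subseteq O\}$ is dense and open in $\mathrm{PL}^2$.*

*Proof.* Openness follows from compactness of $K$. For density, assume $K\ne\emptyset$ and fix a basic open set $N(g_0,b_0)\times N(h_0,a_0)$.

The function $x\mapsto x^{-1}(b_0)$ is locally constant, hence bounded on $K$. So there is a rational $t>h_0(a_0)$ with $x(t)>b_0$ for all $x\in K$. Choose $x_1,\dots,x_n\in K$ with $K\subseteq\bigcup_iN(x_i,t)$, numbered so that
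$$b_0<x_1(t)\le x_2(t)\le\dots\le x_n(t).$$

For $i=1,\dots,n$ in turn, apply Lemma 5 to $g_{i-1},x_i,h_{i-1}$ and $a_{i-1},b_{i-1},t$, and call the output $g_i,h_i,a_i,b_i$. For $i<n$ the next application is legitimate, since
$$h_i(a_i)<t,\qquad b_i<x_i(t)\le x_{i+1}(t).$$
The sets $N(g_i,b_i)\times N(h_i,a_i)$ decrease, so $(g_n,h_n)$ belongs to all of them. Thus $g_nN(x_i,t)h_n\subseteq O$ for every $i$, and $g_nKh_n\subseteq O$. ∎

*Proof of Theorem 1.* Let $A\supseteq\bigcap_jO_j$, with each $O_j$ dense and open, and let $K$ be compact. By Lemma 6 and the Baire category theorem, $gKh\subseteq A$ for comeager many pairs $(g,h)$. So every comeager set is thick, and (1) follows.

Let $D$ be a countable dense subgroup. Every $G_\delta$ set containing $D$ is comeager, which proves (3).

For (2), suppose that a Borel Haar null set $B$ is nonmeager. Then $B$ is comeager in a nonempty open set, so $DB$ is comeager. But any witness for $B$ is also a witness for $DB$, contradicting thickness. ∎

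## 3. Proof of Theorem 2

The group $G$ acts on $\omega$. Call the pointwise stabilizers in $G$ of the sets $\{0,\dots,n-1\}$, $n\ge0$, *basic subgroups*. Each has an infinite orbit, since otherwise it would be a compact open subgroup. Fix a countable dense set $D\subseteq G$.

We use Neumann's lemma [Ne]: if a group $U$ acts on a set with all orbits infinite, and $F,F'$ are finite subsets, then $uF\cap F'=\emptyset$ for some $u\in U$.

### The windows

A *task* is a triple $(U,V,R)$, where $U,V$ are basic subgroups and $R\subseteq D$ is finite. List the tasks as $(\tau_k)_{k\in\omega}$, each occurring infinitely often. Fix a bijection $m\mapsto s_m$ from the positive squares onto $2^{<\omega}$. The *task of* a positive square $m$ is $\tau_k$, where $k$ is the length of $s_m$. For $p\in2^\omega$, put
$$T_p=\{m:s_m\text{ is an initial segment of }p\}.$$
Every task is the task of infinitely many $m\in T_p$. If $p\ne q$, then $T_p\cap T_q$ is finite.

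We define finite sets $\{0\}=X_0\subseteq X_1\subseteq\cdots$ with union $\omega$. Suppose $X_{m-1}$ is given.

If $m$ is a square with task $(U,V,R)$, apply Neumann's lemma to the union of the infinite $U$-orbits. It gives $u_m\in U$ such that
$$w\notin u_mRVv\quad\text{whenever }v,w\in X_{m-1},\ Vv\text{ is finite and }Uw\text{ is infinite}.\tag{3.1}$$
Let $\Gamma_m$ be the undirected graph on $\omega$ that joins $v$ to $w$ whenever $Vv$ is finite and $w\in u_mRVv$. This graph is locally finite. Indeed, a given $v$ has finitely many such $w$. For a given $w$, every such $v$ lies in a finite $V$-orbit meeting the finite set $R^{-1}u_m^{-1}w$.

Whether or not $m$ is a square, obtain $X_m$ by adding to $X_{m-1}$:

- the point $m$;
- all finite $G$-orbits meeting $X_{m-1}$;
- all neighbors of points of $X_{m-1}$ in the graphs $\Gamma_j$, for positive squares $j\le m$.

The *height* $|v|$ is the least $m$ with $v\in X_m$. The *top* of a pair $\{v,w\}$ is $\max(|v|,|w|)$. The pair is *long* if its two heights differ by at least $2$. A pair inside a finite $G$-orbit is never long.

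**Lemma 7.** *Let $m$ have task $(U,V,R)$. Suppose that $Vv$ is finite, $Uw$ is infinite and $w\in u_mRVv$. Then the top of $\{v,w\}$ is at least $m$, and equals $m$ if the pair is long.*

*Proof.* The lower bound is (3.1). Let $l$ be the smaller height. Since $v,w$ are adjacent in $\Gamma_m$, the top is at most $\max(l+1,m)$. For a long pair it is therefore at most $m$. ∎

Define $A_p$ to be the set of $x\in G$ such that:

- **(a)** every long pair $\{v,xv\}$ has its top in $T_p$;
- **(b)** $\sup_v\big||xv|-|v|\big|=\infty$.

These conditions are Borel in $(p,x)$, and $A_p^{-1}=A_p$.

### Independence

Since $A_p^{-1}=A_p$, we may ignore the signs. Suppose $x_n\cdots x_1=1$, where $x_i\in A_{p_i}$ and the $p_i$ are distinct. Let $L>n$ be large. By (b), choose $v_0$ so that the heights of $v_0$ and $x_1v_0$ differ by at least $L$. The points $v_i=x_iv_{i-1}$ form a closed walk of length $n$. Let $H\ge L$ be its greatest height.

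Consider the two arcs of this walk from a highest position to a lowest position. Each descends by more than $n$, so each contains a long pair. The first long pair on each arc has its top in $[H-n,H]$. These two pairs come from $x_i$ and $x_j$ with $i\ne j$.

By (a), the two tops are squares lying in $T_{p_i}$ and $T_{p_j}$ respectively. For large $L$, the interval $[H-n,H]$ contains at most one square. Hence $T_{p_i}\cap T_{p_j}$ contains a number at least $L-n$. This is impossible for large $L$, which proves (1).

### Thickness

Fix $p$, a compact set $K$, and a complete compatible metric on $G$. We define $g_n,h_n\in G$ and decreasing sequences of basic subgroups $U_n,V_n$, starting with $g_0=h_0=1$ and $U_0=V_0=G$. Let $v_n$ be the least point with infinite $V_n$-orbit. At step $n$ we choose $m_n\in T_p$ satisfying
$$m_n\ge |v_k|+k\qquad\text{for all }k\le n.\tag{3.2}$$

*Even $n$.* Choose a finite $R\subseteq D$ with $g_nKh_n\subseteq RV_n$. Choose $m_n$ with task $(U_n,V_n,R)$, and write $u=u_{m_n}$. Put
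$$g_{n+1}=ug_n,\qquad h_{n+1}=h_n,\qquad V_{n+1}=V_n.$$
Take a basic $U_{n+1}\subseteq U_n$ that fixes $0,\dots,n$ and satisfies
$$U_{n+1}uR\subseteq uRV_n,\qquad \operatorname{diam}(U_{n+1}g_{n+1})<2^{-n}.$$

*Odd $n$.* Choose a finite $R\subseteq D$ with $(g_nKh_n)^{-1}\subseteq RU_n$. Choose $m_n$ with task $(V_n,U_n,R)$, and write $u=u_{m_n}$. Put
$$h_{n+1}=h_nu^{-1},\qquad g_{n+1}=g_n,\qquad U_{n+1}=U_n.$$
Take a basic $V_{n+1}\subseteq V_n$ that fixes $0,\dots,n$ and satisfies
$$V_{n+1}uR\subseteq uRU_n,\qquad \operatorname{diam}(h_{n+1}V_{n+1})<2^{-n}.$$

The closed sets $U_ng_n$ and $h_nV_n$ decrease to points $g$ and $h$. Let $x\in gKh$. With $u,R$ as chosen at step $n$, we have
$$x\in uRV_n\quad(n\text{ even}),\qquad x^{-1}\in uRU_n\quad(n\text{ odd}).\tag{3.3}$$

We check that $x\in A_p$. Let $w=xv$. If $Gv$ is finite, then $\{v,w\}$ is not long. Otherwise $V_0v$ and $U_0w$ are infinite, while $V_nv$ and $U_nw$ are singletons for large $n$. Let $n$ be least such that both $V_{n+1}v$ and $U_{n+1}w$ are finite. Only one of the two subgroups changes at step $n$, so:

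- if $n$ is even, then $V_nv$ is finite and $U_nw$ is infinite;
- if $n$ is odd, then $U_nw$ is finite and $V_nv$ is infinite.

By (3.3), Lemma 7 applies, with $v$ and $w$ interchanged in the odd case. The top of $\{v,w\}$ is at least $m_n$, and equals $m_n\in T_p$ if the pair is long. This proves (a).

For $v=v_k$ the index $n$ above is at least $k$, because $V_kv_k$ is infinite. By (3.2), $|xv_k|\ge|v_k|+k$ for every $k\ge1$. This proves (b), so $gKh\subseteq A_p$.

Finally, make every choice the first available one in a fixed enumeration. The data of the first $n$ steps range over a countable set, and the conditions selecting them are Borel in $(p,K)$. Hence $g_n,h_n$ and their limits $g,h$ are Borel functions of $(p,K)$. ∎

## 4. Proof of Corollary 3

**Lemma 8.** *Let $E\subseteq\bigcup_pA_p$ be universally measurable and meet each $A_p$ in at most one point. If $\nu$ is an atomless Borel probability measure on $G$, then $(\nu*\nu)(gEh)=0$ for all $g,h\in G$.*

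*Proof.* Otherwise $\{(a,b):ab\in gEh\}$ contains a Borel set $Z$ with $\nu^2(Z)>0$. By two applications of Cauchy–Schwarz, the set of $(a,a',b,b')$ with $\{a,a'\}\times\{b,b'\}\subseteq Z$ has measure at least $\nu^2(Z)^4>0$.

Since $\nu$ is atomless, the products $ab,\ a'b,\ a'b',\ ab'$ are almost surely distinct. So for some quadruple they equal $gx_1h,\dots,gx_4h$ with distinct $x_i\in E$. But then $x_1x_2^{-1}x_3x_4^{-1}=1$, contrary to Theorem 2(1). ∎

Atomless measures exist because $G$ is uncountable. Note also that the sets $A_p$ are pairwise disjoint, by Theorem 2(1).

*Proof of (1).* Let $S\subseteq2^\omega\times G$ be a universal $\mathbf\Sigma^0_\xi$ set [Ke, 22.3]. Let $Y$ be the standard Borel space of triples $y=(K,\mu,z)$, where $K\subseteq G$ is compact, $\mu$ is a Borel probability measure with $\mu(K)=1$, and $z\in2^\omega$. Fix a Borel injection $p:Y\to2^\omega$.

Theorem 2 gives Borel maps $y\mapsto g_y,h_y$ with $g_yKh_y\subseteq A_{p(y)}$. Let $\mu_y$ be the image of $\mu$ under $x\mapsto g_yxh_y$. By [Ke, 17.25], the map $y\mapsto\mu_y$ is Borel, and so is the set
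$$B=\{(y,x):x\in A_{p(y)}\cap S_z\text{ and }\mu_y(S_z)>0\}.$$
Every nonempty section $B_y$ has positive $\mu_y$-measure. By the large section uniformization theorem [Ke, 18.7], the projection of $B$ to $Y$ is Borel and carries a Borel function $e$ with $e(y)\in B_y$.

The function $e$ is injective, so its range $E_\xi$ is Borel [Ke, 15.1]. By Lemma 8, $E_\xi$ is Haar null.

Let $H$ be any $\mathbf\Pi^0_\xi$ Haar null set. By restricting and normalizing, choose a witness $\mu$ for $H$ concentrated on a compact set $K$. Choose $z$ with $S_z=G\setminus H$. For $y=(K,\mu,z)$ we have $\mu_y(S_z)=1$. Thus $e(y)$ is defined and lies in $E_\xi\setminus H$.

Every Borel set is $\mathbf\Pi^0_\xi$ for some $\xi<\omega_1$, so $\bigcup_\xi E_\xi$ is not Haar null. Hence the additivity is $\omega_1$.

*Proof of (2).* Now let $S\subseteq 2^\omega\times G$ be a universal coanalytic set. By Kondô's theorem [Ke, 36.14], there is a coanalytic subset of $A\cap S$ with exactly one point in each nonempty vertical section. Let $E$ be its projection to $G$. This projection is injective on the Borel set $A$, so it is a Borel isomorphism of $A$ onto a Borel set. Hence $E$ is coanalytic. By Lemma 8 it is generalized Haar null.

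Let $H\supseteq E$ be Borel, and choose $p$ with $S_p=G\setminus H$. If $A_p\cap S_p$ were nonempty, it would contain a point of $E$. So $H$ contains the thick set $A_p$ and is not Haar null. ∎

## 5. Proof of Theorem 4

Let $G$ be any non-locally compact Polish group. Fix a dense set $D=\{q_l:l\in\omega\}$ and a compatible left-invariant metric $d$. Write $B_\varepsilon$ for the open $\varepsilon$-ball about $1$. In this section, *neighborhood* means symmetric open neighborhood of $1$.

Every neighborhood contains an infinite $\delta$-separated set for some $\delta>0$. Otherwise it would be totally bounded for the metric $d(x,y)+d(x^{-1},y^{-1})$, which is complete [BK, 1.2.2], and $G$ would be locally compact.

The next lemma supplies the children of one node of the tree.

**Lemma 9.** *There is a neighborhood $V$ with the following property. For every neighborhood $U$ and every $0<\eta<1$ there are Borel sets $Y_i$, neighborhoods $W_i$ and finite sets $P_i\subseteq U\times U$, for $i\in\omega$, such that:*

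1. *the open sets $W_iY_iW_i$ are pairwise disjoint;*
2. *for every Borel probability measure $\mu$ on $V$, there are an $i$ of any prescribed parity and $(g,h)\in P_i$ with $\mu\{x:gxh\in Y_i\}>1-\eta$.*

*Proof.* Write $\Phi(V,U,c,\varepsilon)$ for the statement:

> For every Borel probability measure $\rho$ on $V$ and every finite $F\subseteq G$, some $u\in U$ satisfies $\rho\{r:ur\in FB_\varepsilon\}\le c$.

It remains true if $c$ increases or $\varepsilon$ decreases. Let $\theta(V,U)\in[0,1]$ be the infimum of those $c$ for which it holds for some $\varepsilon>0$.

**Case 1: there are $V_0$ and $c<1$ with $\theta(V_0,U)<c$ for all $U$.**

Choose $V$ with $V^3\subseteq V_0$, and put $\lambda=\sup_U\theta(V,U)$. We first show that $\lambda=0$.

Fix $U$ and $\lambda'>\lambda$. Choose $U'\subseteq V$ with $(U')^2\subseteq U$. Choose $\varepsilon$ such that $B_\varepsilon\subseteq V$ and both $\Phi(V,U',\lambda',\varepsilon)$ and $\Phi(V_0,U',c,2\varepsilon)$ hold. Partition $G$ into the cells
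$$C_l=q_lB_\varepsilon\setminus\bigcup_{k<l}q_kB_\varepsilon.$$

Let $\rho$ on $V$ and a finite $F$ be given. Choose $u_j\in U'$ with $\rho\{r:u_jr\in C_0\cup\dots\cup C_j\}\le\lambda'$. After passing to a subsequence, all the limits
$$a_l=\lim_j\rho\{r:u_jr\in C_l\}$$
exist. Then $\sum_la_l\le\lambda'$, and $a_l>0$ implies $q_l\in U'VB_\varepsilon\subseteq V_0$. Apply $\Phi(V_0,U',c,2\varepsilon)$ to the normalization of the measure with mass $a_l$ at $q_l$. This gives $u\in U'$ with
$$\sum\{a_l:uq_l\in FB_{2\varepsilon}\}\le c\lambda'.$$
(If all $a_l$ vanish, any $u$ will do.)

The set $u^{-1}FB_{\varepsilon/2}$ is covered by finitely many balls $q_lB_\varepsilon$, so it meets only finitely many cells. For each cell $C_l$ that it meets, $uq_l\in FB_{2\varepsilon}$. Therefore
$$\limsup_j\rho\{r:uu_jr\in FB_{\varepsilon/2}\}\le c\lambda'.$$
Thus $\theta(V,U)\le c\lambda'$. It follows that $\lambda\le c\lambda$, so $\lambda=0$.

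Now let $U,\eta$ be given, and choose $\varepsilon$ with $\Phi(V,U,\eta/2,6\varepsilon)$. List the finitely supported probability measures on $D\cap V$ with rational weights as $(\rho_i)$, each appearing at an even and at an odd index. Recursively choose $g_i\in U$ and finite sets $Q_i$ such that
$$\rho_i(g_i^{-1}Q_i)\ge1-\eta/2,\qquad Q_i\cap\bigcup_{j<i}Q_jB_{6\varepsilon}=\emptyset.$$
Put $Y_i=Q_iB_\varepsilon$ and $P_i=\{(g_i,1)\}$. Choose $W_i\subseteq B_\varepsilon$ with $W_iQ_i\subseteq Q_iB_\varepsilon$. Then $W_iY_iW_i\subseteq Q_iB_{3\varepsilon}$, which gives (1).

For (2), push $\mu$ forward by a Borel map $V\to D\cap V$ that moves points by less than $\varepsilon$. Choose $\rho_i$, with $i$ of the required parity, within $\eta/4$ of the result in total variation. By left invariance of $d$, we get $\mu\{x:g_ix\in Y_i\}>1-\eta$.

**Case 2: $\sup_U\theta(V_0,U)=1$ for every $V_0$.**

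Take $V=G$. Given $U,\eta$, choose $U_1$ with $U_1^2\subseteq U$, and $U'$ with $\theta(U_1,U')>1-\eta/4$. For every $\varepsilon>0$ there are then a finite $F$ and a probability measure $\rho$ on a finite set $R\subseteq U_1$ such that
$$\rho\{r:ur\in FB_\varepsilon\}>1-\eta/2\qquad\text{for all }u\in U'.\tag{5.1}$$
To see this, take a measure and a finite set witnessing the failure of $\Phi(U_1,U',1-\eta/4,\varepsilon/2)$. Push the measure forward by a Borel map $U_1\to U_1$ with finite range that moves points by less than $\varepsilon/2$ outside a set of measure at most $\eta/4$.

Fix an infinite $\delta$-separated set $S\subseteq U_1$. List the finite subsets of $D$ as $(Q_i)$, each appearing at an even and at an odd index. Suppose inductively that the sets $W_jY_jW_j$, $j<i$, lie in $EB_{\delta/4}$ for a finite set $E$.

Choose a finite $S_i\subseteq S$ with $|S_i|>4|E|/\eta$. Choose $\varepsilon$ with $B_\varepsilon h\subseteq hB_{\delta/12}$ for all $h\in S_i$, and take $F,R,\rho$ as in (5.1). Put
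$$E'=Q_iFS_i,\qquad Y_i=E'B_{\delta/12}\setminus EB_{\delta/2},\qquad P_i=\{1\}\times RS_i.$$
Choose $W_i\subseteq B_{\delta/12}$ with $W_ie\subseteq eB_{\delta/12}$ for all $e\in E\cup E'$. Then $W_iY_iW_i$ lies in $E'B_{\delta/4}$ and misses $EB_{\delta/4}$. This continues the induction and gives (1).

For (2), choose $i$ of the required parity with $\mu(Q_iU')>1-\eta/4$, and use the data of step $i$. Sample independently $x$ from $\mu$, $r$ from $\rho$, and $h$ uniformly from $S_i$. By (5.1), $xrh\in E'B_{\delta/12}$ with probability greater than $1-3\eta/4$.

For fixed $x,r$, the points $xrh$ are $\delta$-separated, so at most $|E|$ of them lie in $EB_{\delta/2}$. Hence $xrh\in Y_i$ with probability greater than $1-\eta$. By Fubini's theorem, some fixed $r,h$ satisfy (2). ∎

*Proof of Theorem 4.* Take $V$ from Lemma 9. For $s\in\omega^{<\omega}$ we define a neighborhood $U_s$ and a finite set $\Pi_s\subseteq G^2$. Start with $U_\emptyset^5\subseteq V$ and $\Pi_\emptyset=\{(1,1)\}$.

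At a node $s$ of length $n$, apply Lemma 9 to $U_s$ and $\eta=2^{-n-2}$. Index its output by the children $t=s^\frown i$, and put
$$O_t=W_tY_tW_t,\qquad \Pi_t=\{(ug,hv):(g,h)\in\Pi_s,\ (u,v)\in P_t\}.$$
Choose $U_t$ with $U_t^3\subseteq U_s\cap W_t$. Require also that, in a fixed complete metric, $U_t^3g$ and $hU_t^3$ have diameter less than $2^{-n}$ for all $(g,h)\in\Pi_t$.

For $p\in2^\omega$, put
$$Z_p=\bigcap_{n\ge1}\ \bigcup_{\substack{s\in\omega^n\\ s\equiv p|n\ (\mathrm{mod}\ 2)}}\ \bigcap_{k=1}^nO_{s|k}.$$
These sets are $G_\delta$. They are pairwise disjoint, because the sets $O_t$ attached to distinct children of a node are disjoint.

Suppose $Z_p$ is generalized Haar null. By restricting, normalizing and translating, we obtain a witness $\mu$ concentrated on $U_\emptyset$. Starting with $g_0=h_0=1$, apply Lemma 9(2) successively to the images of $\mu$ under $x\mapsto g_nxh_n$. This gives a branch $\sigma\in\omega^\omega$ with $\sigma\equiv p\pmod2$, and pairs $(g_n,h_n)\in\Pi_{\sigma|n}$, such that
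$$g_{n+1}\in U_{\sigma|n}g_n,\qquad h_{n+1}\in h_nU_{\sigma|n},$$
$$\mu\{x:g_{n+1}xh_{n+1}\in Y_{\sigma|(n+1)}\}>1-2^{-n-2}.$$
For $m\ge n$ we have $g_m\in U_{\sigma|n}^2g_n$ and $h_m\in h_nU_{\sigma|n}^2$. In particular, each translated measure is concentrated on $U_\emptyset^5\subseteq V$, as the lemma requires.

By the diameter condition, $g_n\to g$ and $h_n\to h$ for some $g,h\in G$. For $n\ge1$ we have $g\in U_{\sigma|n}^3g_n\subseteq W_{\sigma|n}g_n$, and likewise $h\in h_nW_{\sigma|n}$. Therefore
$$\mu\{x:gxh\in Z_p\}\ge1-\sum_{n\ge0}2^{-n-2}=\tfrac12,$$
contradicting that $\mu$ is a witness. ∎

## References

- [BGJS] T. Banakh, S. Głąb, E. Jabłońska, J. Swaczyna, *Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses*, arXiv:1803.06712.
- [BJ] T. Banakh, E. Jabłońska, *A Borel linear subspace of $\mathbb R^\omega$ that cannot be covered by countably many closed Haar-meager sets*, arXiv preprint, January 2022.
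- [BK] H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.
- [C] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.
- [CK] M. P. Cohen, R. R. Kallman, *Openly Haar null sets and conjugacy in Polish groups*, Israel J. Math. 215 (2016).
- [DEKKV] U. B. Darji, M. Elekes, K. Kalina, V. Kiss, Z. Vidnyánszky, *The structure of random automorphisms of countable structures*, arXiv:1705.07593.
- [D] R. Dougherty, *Examples of non-shy sets*, Fund. Math. 144 (1994), 73–88.
- [DM] R. Dougherty, J. Mycielski, *The prevalence of permutations with infinite cycles*, Fund. Math. 144 (1994), 89–94.
- [EN] M. Elekes, D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.
- [EV] M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, Israel J. Math. 209 (2015); arXiv:1312.7667.
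- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [Kn] J. F. Knight, *A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$*, J. Symbolic Logic 42 (1977), 59–62.
- [M] J. Mycielski, *Some unsolved problems on the prevalence of ergodicity, instability, and algebraic independence*, Ulam Quarterly 1 (1992), 30–37.
- [N] D. Nagy, *Low complexity Haar null sets without $G_\delta$ hulls in $\mathbb Z^\omega$*, arXiv:1610.06741.
- [Ne] P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976), 3–17.
- [S] S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.
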